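# Hierarchic trees with many fields: a sum rule for the noiseless KPZ equation with linear term, and the 2-d and 3-d transitions it can imitate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hierarchic tree with branching number close to one is studied for any number of fields, any symmetry and any coupling. In two dimensions every confining potential flows to a massive Gaussian, so there is no critical point. For $2<d<4$ an exact sum rule holds at every fixed point. Together with a companion rule it gives $1/2<\nu<1/(d-2)$ and $\omega<2$ at each interacting fixed point with one relevant singlet. For every branching number, the relevant singlets are at least as many as the invariant quadratic forms in the critical fields.

---

Universality sorts critical points into classes, but it does not say which classes can occur. With many fields and an arbitrary symmetry group the fixed points are too numerous to be treated one at a time. One needs restrictions that all of them obey.

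Such restrictions are known at first order in $\varepsilon=4-d$ [1,2]. For Ising-type ferromagnets, correlation inequalities give $1\le\gamma\le2$ in three dimensions [3], but these inequalities are not available for a general symmetry. Pelissetto and Vicari [4] have conjectured that $\nu\ge1/(2-\eta)$ at the continuous transitions of all multicomponent Landau–Ginzburg–Wilson models with one quadratic invariant. One may also ask whether a critical theory must have a relevant scalar at all [5].

We answer these questions on a tree. Saakian [6] proposed to imitate 2-d and 3-d field theories by a hierarchic tree with branching number $q\to1$. He derived a noiseless KPZ equation with a linear term for its free energy, and suggested two forms of the solution at large volume. The tree is a version of Dyson's model [7], and the equation is the local potential approximation studied by Felder [8]. Interacting fixed points have been constructed for one field [8,9], and their $O(n)$ analogues have been computed numerically [10]. Our arguments use neither a small parameter nor a particular symmetry.

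Let us attach an independent Gaussian vector in $\mathbb R^n$ to each branch of the tree. The field at an endpoint is the sum of these vectors along the path from the origin, and it carries the weight $e^{U}$. Put $a=(d-2)/2$ and $\lambda=q^{-a/d}$, and let the variance be multiplied by $\lambda^2$ at each level towards the origin. Integrating level by level and rescaling the field gives
$$w_{j+1}(x)=\mathbb E\,\big[w_j(\lambda x+\sigma\xi)^q\big],\tag{1}$$
where $\xi$ is a standard Gaussian vector. This makes sense for all real $q>1$.

Take $q=e^{d\tau}$, $\sigma^2=2\tau$, $t=j\tau$ and $w=e^{-V}$. To first order in $\tau$,
$$\partial_tV=\Delta V-|\nabla V|^2-a\,x\cdot\nabla V+dV.\tag{2}$$
We take (2) as the definition of the $q\to1$ model. For $d>2$ it is the rescaled form of Eq. (28) of [6], in which the scale-dependent variance should multiply the gradient term as well as the Laplacian. For $d=2$, with $u=-V$ and $v=2t$, it is Eq. (15) of [6]:
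$$\partial_vu=\tfrac12\Delta u+\tfrac12|\nabla u|^2+u,\qquad u(0,x)=U(x).\tag{3}$$
Here $e^v$ is the volume and $\ln Z=u(v,0)$.

For $d>2$, a *fixed point* of (2) is any $C^2$ stationary solution on $\mathbb R^n$, with no condition at infinity. A fixed point of (1) is a bounded positive stationary solution. The *massive* fixed point of (2) is $V=|x|^2/2-n/d$, and (1) has a Gaussian analogue of it. The directions in which a fixed point is just the massive one split off. Their orthogonal complement $E$ is the space of *critical fields*.

*Scaling operators* are the eigenfunctions of the linearized flow that are square integrable with its symmetrizing weight $\rho$, given below. An operator with exponent $y$ grows as $e^{yt}$, and it is *relevant* if $y>0$. Fix any subgroup $G\subset O(n)$ that preserves the fixed point. A *singlet* is a nonconstant $G$-invariant scaling operator, and singlets are counted with multiplicity. If exactly one is relevant, the two largest singlet exponents are written $1/\nu$ and $-\omega$.

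We shall prove three statements, each for every $n$.

**A.** *Let $U$ be continuous and confining, in the sense that $U(x)\le C-\kappa|x|^2$ with $\kappa>0$. Let $u$ be the solution of (3) for which $e^u$ is bounded on bounded intervals of $v$. There are $c_*\in\mathbb R$ and $x_*\in\mathbb R^n$ such that, locally uniformly in $x$,*
$$u(v,x)=c_*e^v+\tfrac12\big(n-|x-x_*|^2\big)+O(e^{-v}).\tag{4}$$

**B.** *Let $2<d<4$, and let $V$ be a fixed point of (2) that is not a polynomial of degree at most two. Then there is a singlet whose exponent satisfies*
$$d-2<y<2,\qquad y-(d-2)\ge\frac{6}{n+2}\,\frac{y^2(2-y)}{(d+2-y)^2}.\tag{5}$$
*If it is the only relevant singlet, then*
$$\frac12<\nu<\frac1{d-2},\qquad \omega<2.\tag{6}$$

**C.** *Let $d>2$. At any fixed point of (2), or of (1) with any $q>1$, the number of relevant singlets is at least the dimension of the space of $G$-invariant quadratic forms on $E$.*

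Since $\eta=0$ on the tree, the lower bound in (6) is the conjecture of [4] for this model, with strict inequality. The upper bound is the exponent of the spherical model.

The closest results to A are the absence of order in the borderline hierarchical Ising model [7], the absence of Ising-type stationary solutions of (3) for one field [11], and the uniqueness of its decaying stationary profile $e^u$ [12]. For the flow itself, Alfaro and Carles [13] solved the case of Gaussian data and obtained growth or decay by comparison. Statement A gives the profile and the rate for general data.

All three proofs use the quantities
$$f=\nabla V,\qquad H=\nabla^2V,\qquad \phi=x-f,\qquad \chi=\nabla\phi=I-H.$$
Put $\mathcal L=\Delta-(2f+ax)\cdot\nabla$ and $D=\partial_t-\mathcal L$. Equation (2) and its derivatives read
$$DV=|f|^2+dV,\qquad Df=(a+2)f,\qquad D\phi=a\phi,\qquad D\chi=2\chi^2-2\chi.\tag{7}$$
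The stationary forms of the last three identities are known; see [10]. Below, $|\cdot|$ is the Euclidean norm of a vector or tensor, and $C$ is a constant that may change from line to line.

Let us begin with $d=2$ and statement A. The function $w=e^{-V}$ solves $\partial_tw=\Delta w+2w\ln w$. The derivative of $w\ln w$ is bounded above on bounded sets. Hence bounded solutions obey the comparison principle and depend continuously on their data in the uniform norm. In particular, $w$ is the uniform limit of solutions whose data have bounded derivatives and a positive lower bound.

For these approximations and a unit vector $e$, the function $k=e\cdot He$ satisfies $Dk\le2k-2k^2$. The maximum principle gives
$$H\le(1-e^{-2t})^{-1}I.\tag{8}$$
Thus $w(t,x)w(t,-x)\ge w(t,0)^2\exp[-|x|^2/(1-e^{-2t})]$. This inequality passes to the limit and gives a Gaussian lower bound on $w$ at small positive times.

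Now compare with the exact solutions $k(t)|x|^2/2+b(t)$ of (2), where $k'=2k-2k^2$ and $b'=nk+2b$. On compact subintervals of $t>0$ we obtain $C^{-1}|x|^2-C\le V\le C(1+|x|^2)$. For all $t\ge1$ we also obtain
$$V(t,x)\le C(e^{2t}+|x|^2).\tag{9}$$
So $V$ is smooth for $t>0$ and satisfies (8).

On compact subintervals of $t>0$, (8) and the quadratic bounds imply $|f|\le C(1+|x|)$. Interior estimates on cylinders of radius $(1+|x|)^{-1}$ then give $|H|\le C(1+|x|^2)$. We may therefore use the maximum principle in its classical form: drift of linear growth, zeroth-order coefficient at most $C(1+|x|^2)$, and functions bounded by $Ce^{C|x|^2}$ [14].

Put $S=|\phi|^2+\operatorname{tr}\chi$. By (7), $DS=-2\operatorname{tr}\chi$. By (8), $\chi\ge-2e^{-2t}I$ for $t\ge1$. Consequently
$$D(S+2ne^{-2t})\le0\le D(e^{-2t}V).$$
At $t=1$ we have $S\le CV+C'$, because $V$ grows quadratically. The maximum principle, (9) and the lower bound on $\chi$ yield
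$$|\phi|^2+|\chi|\le C(1+e^{-2t}|x|^2),\qquad t\ge1.\tag{10}$$

This bound has two consequences. First, interior estimates bound all derivatives of $\phi$ on each ball, uniformly in $t\ge2$. Second, there is $t_0\ge2$ such that for $t\ge t_0$
$$x\cdot f\ge\tfrac34|x|^2-C,\qquad \mathcal L\Gamma\le\big(C-\tfrac12|x|^2\big)\Gamma,\qquad \Gamma=e^{|x|^2/4}.\tag{11}$$

To show that $\chi\to0$ we use the backward diffusion of the flow (see [15]):
$$dX_s=-2f(T-s,X_s)\,ds+\sqrt2\,dB_s,\qquad X_0=0,\qquad 0\le s\le T-t_0.$$
By (11), $\mathbb E|X_s|^2\le C$ uniformly in $s$ and $T$. Since $D\phi=0$, the process $\phi(T-s,X_s)$ is a martingale, and
$$2\int_0^{T-t_0}\mathbb E|\chi(T-s,X_s)|^2ds\le\mathbb E|\phi(t_0,X_{T-t_0})|^2\le C.\tag{12}$$

For $s\ge1$, the point $X_{s-1}$ lies in a fixed ball with probability at least $1/2$. The drift is bounded on each ball uniformly in time. Therefore the unit-time transition density between points of a given ball has a uniform positive lower bound [16]. So the density of $X_s$ is bounded below on $|x|\le R$, uniformly in $s\ge1$ and $T$.

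Letting $T\to\infty$ in (12) gives $\int_{t_0}^\infty\int_{|x|\le R}|\chi|^2\,dx\,dt<\infty$. The derivatives of $\chi$ are locally bounded, so $\chi\to0$ locally uniformly.

It remains to find the rate. By (7), $D|\chi|^2\le(4|\chi|-4)|\chi|^2$. Let $\Omega=1+\delta\Gamma$, with $\delta>0$ so small that $\mathcal L\Omega\le1/2$ everywhere. For large $t$ we have
$$\mathcal L\Omega+4|\chi|\Omega\le\Omega.$$
Outside a large fixed ball this follows from (10) and (11). Inside it, it holds as soon as $|\chi|\le1/8$. Thus $e^{-3t}\Omega$ is a supersolution, and $|\chi|^2\le Ce^{-3t}\Gamma$.

The entries of $D(e^{2t}\chi)=2e^{2t}\chi^2$ are now bounded by $Ce^{-t}\Gamma$. Choose $M>0$ with $\mathcal L\Gamma\le M-2\Gamma$. Then
$$D\big[e^{-t}\Gamma+M(1-e^{-t})\big]\ge e^{-t}\Gamma,$$
so $\chi=O(e^{-2t})$ locally uniformly. Interior estimates give the same bound for $\nabla\chi$.

Hence $\partial_t\phi=\nabla\operatorname{tr}\chi-2\chi f=O(e^{-2t})$, and $\phi=x_*+O(e^{-2t})$ for a constant vector $x_*$. Equation (2) becomes
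$$\partial_tV=2V+n-|x-x_*|^2+O(e^{-2t}).$$
Integration gives (4). The coefficient of $e^{2t}$ does not depend on $x$, because $\nabla V$ stays locally bounded. This proves A. The exact quadratic solutions show that the order of the error cannot be improved.

Let us turn to $d>2$, and let $V$ be a fixed point of (2). It is smooth by elliptic regularity, and (7) holds with $D=-\mathcal L$. We first control it at infinity, by estimates of the Cheng–Yau and Hamilton type [17].

Put $Y=|f|^2-2dV$. Equations (7) and (2) give
$$\mathcal LY=2|H|^2+(2d-2)|f|^2-dY\ge\tfrac2n(\Delta V)^2-dY,$$
$$\Delta V\ge\tfrac14|f|^2+\tfrac12Y-a^2|x|^2.$$
Let $\zeta=(1-|x|^2/R^2)^2$ on the ball of radius $R\ge1$. At a positive maximum of $\zeta Y$,
$$\zeta\mathcal LY\le Y\big(2|\nabla\zeta|^2/\zeta-\mathcal L\zeta\big)\le CY\big(1+\sqrt\zeta\,|f|\big).\tag{13}$$
At that point the number $M=\zeta(Y+|f|^2)$ therefore satisfies $(M/4-a^2R^2)_+^2\le CM(1+\sqrt M)$. This forces $M\le CR^2$.

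It follows that $|f|^2\le2dV+C(1+|x|^2)$ everywhere. Then $[2dV+(C+1)(1+|x|^2)]^{1/2}$ has a bounded gradient, so $V=O(1+|x|^2)$ and $f=O(1+|x|)$. Interior estimates on balls of radius $(1+|x|)^{-1}$ show that all derivatives of $V$ grow at most polynomially.

Next, $k=e\cdot He$ satisfies $\mathcal Lk\ge2k^2-2k$. Apply the first inequality of (13) to $k$ in place of $Y$. Its bracket is now bounded uniformly in $R$, so $k$ is bounded above. At a maximum of $k-\delta\ln(1+|x|^2)$ we have $2k^2-2k\le C\delta$. Letting $\delta\to0$ gives $k\le1$.

Finally, take $2<\alpha<d/a$. At a minimum of $V+\delta|x|^\alpha$ we have $x\cdot f=-\alpha\delta|x|^\alpha$, and (2) gives $dV\ge-n-a\alpha\delta|x|^\alpha$. So this minimum is at least $-n/d$. We have shown that
$$\chi\ge0,\qquad V\ge-n/d.\tag{14}$$

Write $\langle\cdot\rangle$ for the average with the probability density $\rho\propto\exp(-2V-a|x|^2/2)$. It has Gaussian tails by (14). Conjugation by $\rho^{1/2}$ turns $-\mathcal L$ into
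$$-\Delta+dV+a^2|x|^2/4-an/2.$$
This operator is essentially self-adjoint and has discrete spectrum. Polynomials in $x$, $V$ and the derivatives of $V$ become Schwartz functions after multiplication by $\rho^{1/2}$. This justifies all integrations by parts and expansions below.

Choose an orthonormal eigenbasis of the $G$-invariant functions:
$$(\mathcal L+d)h_k=y_kh_k,\qquad h_0=1,\qquad y_k<d\quad(k\ge1).$$
Write $F_k=\langle Fh_k\rangle$. All sums will run over $k\ge1$. For invariant functions $F$ and $F'$,
$$\langle\nabla F\cdot\nabla F'\rangle=\sum(d-y_k)F_kF'_k.\tag{15}$$

We now derive the sum rule. The functions
$$\psi=\tfrac12|x|^2-V,\qquad p=|\phi|^2,\qquad c=\operatorname{tr}\chi$$
are invariant, whatever $G$ may be. We have $\nabla\psi=\phi$ and $\nabla p=2\chi\phi$. Subtracting $(\mathcal L+d)V=-|f|^2$ from $(\mathcal L+d)\frac12|x|^2=n+|x|^2-2x\cdot f$ gives
$$(\mathcal L+d)\psi=p+n.\tag{16}$$
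So $p_k=y_k\psi_k$. With the weights $m_k=(d-y_k)\psi_k^2\ge0$, formula (15) gives three moments:
$$\sum m_k=\langle|\phi|^2\rangle,\qquad\sum m_ky_k=2\langle\phi\cdot\chi\phi\rangle,\qquad\sum m_ky_k^2=4\langle|\chi\phi|^2\rangle.\tag{17}$$

A relation among them comes from two matrix equations, both consequences of (7):
$$\mathcal L(\phi\phi^T)=-2a\,\phi\phi^T+2\chi^2,\qquad\mathcal L\chi=2\chi-2\chi^2.\tag{18}$$
Since $\mathcal L$ is symmetric, $\langle\operatorname{tr}\chi\,\mathcal L(\phi\phi^T)\rangle=\langle\phi\cdot(\mathcal L\chi)\phi\rangle$. That is,
$$(a+1)\langle\phi\cdot\chi\phi\rangle=\langle|\chi\phi|^2\rangle+\langle\operatorname{tr}\chi^3\rangle.\tag{19}$$
Averaging the trace of the first equation in (18), and pairing the second with $\chi$, we get
$$\langle\operatorname{tr}\chi^2\rangle=a\langle|\phi|^2\rangle,\qquad\langle\operatorname{tr}\chi^3\rangle=\langle\operatorname{tr}\chi^2\rangle+\tfrac12\langle|\nabla\chi|^2\rangle.\tag{20}$$
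Insert (17) and (20) into (19). Since $\nabla\chi=-\nabla^3V$, the result is
$$\boxed{\ \sum m_k\,N(y_k)=2\big\langle|\nabla^3V|^2\big\rangle,\qquad N(y)=(2-y)(y-d+2).\ }\tag{21}$$
Under the hypotheses of B the right side is positive. For $d<4$, the polynomial $N$ is positive only on $(d-2,2)$. Hence some singlet with $m_k>0$ has its exponent in that interval.

For the second inequality in (5), add the traces of (18). This gives $\mathcal L(p+c)=2c-2ap$, so
$$c_k=\frac{y_k(y_k-2)}{d+2-y_k}\,\psi_k.\tag{22}$$
The tensor $\nabla\chi$ is totally symmetric and has trace $\nabla c$. Its projection on $(\delta_{ij}\partial_lc+\delta_{il}\partial_jc+\delta_{jl}\partial_ic)/(n+2)$ shows that $|\nabla\chi|^2\ge3|\nabla c|^2/(n+2)$. By (15), (21) and (22),
$$\sum m_k\left[N(y_k)-\frac6{n+2}\,\frac{y_k^2(2-y_k)^2}{(d+2-y_k)^2}\right]\ge0.$$
The brackets are nonpositive outside $(d-2,2)$. So among the terms inside that interval with $m_k>0$, at least one bracket is nonnegative. This proves (5), and with it the bounds on $\nu$.

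The bound on $\omega$ needs a second sum rule, in which $V,f,H$ replace $\psi,\phi,\chi$. Put $m'_k=(d-y_k)V_k^2$. From $(\mathcal L+d)V=-|f|^2$ we obtain
$$\sum m'_k=\langle|f|^2\rangle,\qquad\sum m'_ky_k=-2\langle f\cdot Hf\rangle,\qquad\sum m'_ky_k^2=4\langle|Hf|^2\rangle.$$
The matrix equations are now
$$\mathcal L(ff^T)=-(d+2)ff^T+2H^2,\qquad\mathcal LH=2H^2-2H.\tag{23}$$
The steps that led to (19) and (20) give
$$(a+1)\langle f\cdot Hf\rangle+\langle|Hf|^2\rangle=\langle\operatorname{tr}H^3\rangle=(a+2)\langle|f|^2\rangle-\tfrac12\langle|\nabla H|^2\rangle.$$
Therefore
$$\sum m'_kK(y_k)=2\big\langle|\nabla^3V|^2\big\rangle,\qquad K(y)=(y+2)(d+2-y)=N(y)+4d.\tag{24}$$

The two sets of weights are related. The traces of (23) give $(\mathcal L+d+2)|f|^2=(\mathcal L+2)(n-c)$. With (22) this yields
$$K(y_k)V_k=-N(y_k)\psi_k\qquad\text{for }y_k\ne0.\tag{25}$$

Suppose that one singlet is relevant and that all the others have $y_k\le-2$. If $y_k=-2$, then $K(y_k)=0$ and (25) forces $\psi_k=0$, so this term drops out of both sum rules. For the remaining terms, $m'_kK=m_kN^2/K$. Subtracting (24) from (21) gives
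$$\sum_{y_k\ne-2}m_k\,\frac{N(y_k)}{K(y_k)}=0.$$
But the relevant term is positive, and the others are nonnegative, because $N$ and $K$ are both negative for $y<-2$. This contradiction shows that $\omega<2$ and completes the proof of B.

Let us prove C, first for $q\to1$. A direction $e$ is massive exactly when $e\cdot\phi\equiv0$, so $E$ is the linear span of the values of $\phi$.

The matrix $\chi(x)$ is positive definite on $E$ at every point. Indeed, $k=e\cdot\chi e\ge0$ satisfies $\mathcal Lk\le2k$. If $k$ vanishes somewhere, the strong maximum principle gives $k\equiv0$. Then $e\cdot\phi$ is constant, and the constant is zero because $\mathcal L\phi=-a\phi$.

Let $B\ne0$ be a symmetric matrix that vanishes on $E^\perp$ and commutes with $G$. Generalizing the earlier notation, put
$$p=\phi\cdot B\phi,\qquad c=\operatorname{tr}B\chi,\qquad s=x\cdot B\phi,\qquad g=-\rho^{-1}\operatorname{div}(\rho B\phi).\tag{26}$$
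These functions are invariant, and $\langle g\rangle=0$. The vector $B\phi$ lies in $E$ and is not identically zero. Hence
$$\langle gp\rangle=\langle B\phi\cdot\nabla p\rangle=2\langle B\phi\cdot\chi B\phi\rangle>0.\tag{27}$$

Explicitly, $g=(a+2)s-2p-c$. From (18) and $\mathcal Lx=2\phi-(a+2)x$ we find
$$\mathcal Lp=-2ap+2\operatorname{tr}B\chi^2,\qquad\mathcal Lc=2c-2\operatorname{tr}B\chi^2,\qquad(\mathcal L+d)s=2p+2c.$$
These combine into $(\mathcal L+d)g=-\mathcal Lp$. Thus
$$\langle gp\rangle=\sum\frac{y_k}{d-y_k}\,g_k^2.\tag{28}$$
The function $g$ depends linearly on $B$. If there were fewer relevant singlets than independent matrices $B$, some $B\ne0$ would make $g$ orthogonal to all of them. Then (28) would be nonpositive, contradicting (27).

The same argument works on a tree with any $q>1$. Rescale $x$ so that $\sigma^2=\lambda$, and put $\mu=1/(q\lambda)$. Then $\mu<\lambda<1$, since $q\lambda^2=q^{2/d}$. For a bounded positive fixed point $w$, define
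$$\psi=\ln w+\tfrac12(\lambda-\mu)|x|^2,\qquad\phi=\nabla\psi,\qquad\chi=\nabla^2\psi.$$
The massive fixed point has $\phi\equiv0$, and $E$ is again the span of the values of $\phi$. Equation (1) becomes
$$e^{\psi(x)+\mu|x|^2/2}=(2\pi\lambda)^{-n/2}\int e^{x\cdot z+q\psi(z)-|z|^2/2\mu}\,dz.\tag{29}$$
Let $Ph(x)$ be the average of $h(z)$ with the normalized integrand of (29). The linearization of (1), acting on $\ln w$, is $qP$.

We claim that $\psi$ is convex. By (29), $\psi+\beta|x|^2/2$ is convex for $\beta=\mu$. Suppose this holds for some $\beta\ge0$. Complete the square in (29), and use the fact that an average of log-convex functions is log-convex. It follows that $\beta$ may be replaced by
$$\mu-\frac{\mu}{1+q\mu\beta}\le\frac\mu\lambda\,\beta.$$
Iteration proves the claim.

Convexity and $\psi\le C(1+|x|^2)$ give $\phi=O(1+|x|)$. By (29), $P(e^{b\cdot z})(x)\le C$ whenever $|b|\le(1+|x|)^{-1}$. The derivatives of $\psi+\mu|x|^2/2$ are the cumulants of $z$, so they all grow at most polynomially.

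The operator $P$ is symmetric for the weight
$$\rho\propto e^{(q+1)\psi-(1/\mu-\mu)|x|^2/2}=w^{q+1}e^{-(1/\lambda-\lambda)|x|^2/2}.$$
Its symmetrized kernel is proportional to
$$[w(x)w(z)]^{(q-1)/2}\exp\big[x\cdot z-\tfrac14(\lambda+1/\lambda)(|x|^2+|z|^2)\big],$$
which is positive and square integrable. So $P$ is compact, and its eigenvalues on singlets satisfy $\theta_k<1$. A singlet is relevant when $q\theta_k>1$.

Differentiation in $x$ and integration by parts in $z$ give
$$P(z_ih)=(\partial_i+\phi_i+\mu x_i)Ph,\qquad P\big(\partial_ih+(q\phi_i-z_i/\mu)h\big)=-x_iPh.\tag{30}$$
With $h=1$ these imply $P\phi=\lambda\phi$. Shifting $z$ by $\mu x$ in (29) and differentiating twice gives $\chi\ge q\mu^2P\chi$. So if $e\cdot\chi e$ vanishes at one point, it vanishes everywhere, and then $e\cdot\phi\equiv0$. Thus $\chi$ is again positive definite on $E$, and (27) holds with the definitions (26).

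Now $g=(1/\mu-\mu)s-(q+1)p-c$. Taking $h=(B\phi)_i$ in (30) and summing over $i$ gives
$$Ps=\lambda(c+p+\mu s),\qquad P(c+qp-s/\mu)=-\lambda s.$$
Hence $Pg=\lambda s-Pp-(c+p+\mu s)/q$, which is the identity $(P-1/q)g=(1-P)p$. In place of (28) we obtain
$$\langle gp\rangle=\sum\frac{\theta_k-1/q}{1-\theta_k}\,g_k^2.\tag{31}$$
Only relevant singlets contribute positively, and the same count of dimensions completes the proof of C.

We can now say which transitions the tree is able to imitate. In two dimensions the form $u=\text{const}\cdot e^v+u_s(x)$, proposed in [6] for very small couplings, holds asymptotically for every confining potential. However, $u_s$ is always a massive Gaussian. No tuning of the couplings produces a critical trajectory, so the tree misses the Ising point of the 2-d quartic theory. Exponential and periodic potentials are not confining, and A does not cover them.

For $d>2$, statement C shows that only the massive fixed point can be free of relevant singlets. It also shows that a single relevant singlet forces $G$ to act irreducibly on the critical fields. This is Landau's rule, obtained here without a mean field approximation. For an even potential it gives at least $m(m+1)/2$ relevant even operators, where $m=\dim E$.

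In three dimensions, B confines every interacting fixed point with one relevant singlet to $1/2<\nu<1$. The published $O(n)$ values [10] are $1/\nu=1.5395,\ 1.4120,\ 1.2432,\ 1.0886,\ 1.041$ for $n=1,2,4,10,20$, and the large-$n$ solution has $\nu=1$. They lie in the allowed range and approach its end as $n$ grows. The dependence on $n$ in (5) is not optimal near $d=4$, where the one-loop counterpart of (21), Eq. (3.21) of [2], gives a sharper constant.

Statements B and C concern fixed points and their spectra; we have not shown that every critical trajectory reaches a fixed point. We have proved B only for $q\to1$, and we leave open its extension to finite $q$ and to Euclidean models with $\eta\ne0$.
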